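\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the 2D fermionic Hardy inequality]
{A short proof of the sharp 2D critical fermionic Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, on antisymmetric functions of $N$ points in the plane,
\[
 \sum_{1\le i<j\le N}\frac1{|x_i-x_j|^2}
 \le\left(\frac{\log N}{4}+\frac{25}{8}\right)\sum_{i=1}^N-\Delta_i .
\]
This is a recent theorem of Schulz, with a much smaller additive constant. The
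factor $1/4$ is optimal. We write the potential as a superposition of Gaussians
and expand the wave function in the corresponding Hermite modes. The Pauli
principle bounds the high modes and produces a harmonic series. One integration
by parts reduces the three remaining modes to high ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Hardy Inequality for Planar Fermions}

Let $N\ge2$ and write $X=(x_1,\ldots,x_N)\in\R^{2N}$. A state of $N$ spinless
fermions in the plane is a function $\Psi:\R^{2N}\to\mathbb C$ that changes sign
when two of the $x_i$ are interchanged. Its kinetic energy and the pair
potential are
\[
 T[\Psi]=\sum_{i=1}^N\int_{\R^{2N}}|\nabla_i\Psi|^2\dd X,
 \qquad V(X)=\sum_{1\le i<j\le N}|x_i-x_j|^{-2}.
\]
Let $\dot H^1(\R^{2N})$ be the completion of $C_c^\infty(\R^{2N})$ with respect
to $T^{1/2}$. The quantity of interest is
\[
 \kappa_N^{(2)}
 =\inf_{\substack{0\ne\Psi\in\dot H^1(\R^{2N})\\ \Psi\ \mathrm{antisymmetric}}}
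   \frac{T[\Psi]}{\int V|\Psi|^2\dd X}.
\]
The bound $\kappa_N^{(2)}\ge4/N$ goes back to \cite[Theorem~2.8]{HOHLT}. Frank,
Hoffmann-Ostenhof, Laptev, and Solovej \cite[Appendix~B]{FHOLS} showed that
\begin{equation}\label{eq:known}
 \limsup_{N\to\infty}(\log N)\kappa_N^{(2)}\le4
\end{equation}
and conjectured that the limit exists and equals $4$.

The conjecture has two recent, independent proofs. Schulz
\cite[Theorem~1.1]{Schulz} proved inequality \eqref{eq:main} below with a
universal constant in place of $25/8$; his argument gives about $7.5\cdot10^4$.
He averages over dyadic grids, treats crowded squares by weighted sums of Neumann
eigenvalues, and treats the other squares by a nearest-neighbour Hardy
inequality. Visconti \cite[Theorem~1]{Visconti} found the limit for the critical
exponent in every dimension. He uses the L\'evy-Leblond method, an electrostatic
inequality, coherent states of variable width, the Lieb--Thirring inequality,
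and again a nearest-neighbour inequality.

We give a direct proof that needs none of these tools. The only inequalities
behind \eqref{eq:main} are the Cauchy--Schwarz inequality and the Pauli
principle for a single orbital.

\begin{theorem}\label{thm:main}
If $N\ge2$ and $\Psi\in\dot H^1(\R^{2N})$ is antisymmetric, then
\begin{equation}\label{eq:main}
 \int V|\Psi|^2\dd X\le\left(\frac{\log N}{4}+\frac{25}{8}\right)T[\Psi].
\end{equation}
Moreover, $1/\kappa_N^{(2)}=\frac14\log N+O(1)$, and in particular
\begin{equation}\label{eq:limit}
 \lim_{N\to\infty}(\log N)\kappa_N^{(2)}=4.
\end{equation}
\end{theorem}

Like \cite{Schulz,Visconti}, we start from a Fefferman--de la Llave
representation of $V$. The division into a low and a high regime parallels
\cite{Schulz}, but we divide by the degree of a Hermite mode instead of by the
number of particles in a square. Bounding the low momenta by the Pauli principle
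and then integrating over the cutoff is in the spirit of Rumin's proof of the
Lieb--Thirring inequality \cite{Rumin}.

\medskip\noindent\textbf{Structure of the paper:}
Section~\ref{sec:proof} writes $\int V|\Psi|^2\dd X$ as a double series of
nonnegative terms and deduces the theorem from a bound on this series,
Proposition~\ref{prop:sum}. Section~\ref{sec:modes} proves that bound by means
of Lemma~\ref{lem:low} for the low modes and Lemma~\ref{lem:high} for the high
modes. Appendix~\ref{app:hermite} verifies the classical identity behind the
expansion. Appendix~\ref{app:trial} reproves \eqref{eq:known} with a remainder,
so that no outside result is needed.

\section{Proof of the Main Theorem}\label{sec:proof}

For $t>0$ and $x\in\R^2$ let
\[
 g_t(x)=\frac{1}{2\pi t}\,e^{-|x|^2/(2t)}.
\]
Convolution with $g_t$ is the Fourier multiplier $e^{-t|\xi|^2/2}$. In particular
$\partial_tg_t=\frac12\Delta g_t$ and $g_t*g_t=g_{2t}$. The substitution $s=1/t$
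shows that, for $x\ne y$,
\begin{equation}\label{eq:fdl}
 \frac1{|x-y|^2}=\pi\int_0^\infty g_{2t}(x-y)\,\frac{dt}{t}
 =\pi\int_0^\infty\!\!\int_{\R^2}g_t(z-x)\,g_t(z-y)\dd z\,\frac{dt}{t}.
\end{equation}
This is a Gaussian form of the representation of Fefferman and de la Llave
\cite{FdL}; see \cite{HS} for general radial kernels and \cite{PRSS} for the
Gaussian form of the Coulomb kernel.

For a function $f$ on $\R^2$, let $\nabla^nf$ be the array of the $2^n$
derivatives $\partial_{\alpha_1}\cdots\partial_{\alpha_n}f$ with
$\alpha\in\{1,2\}^n$. Arrays carry the Euclidean norm $|\cdot|$, so that
$\|\nabla^nf\|^2=\int|\xi|^{2n}|\widehat f|^2\dd\xi$. Throughout, $\|\cdot\|$ is
the $L^2$ norm and the Fourier transform is unitary.

\begin{lemma}[Hermite expansion]\label{lem:hermite}
For $f\in C_c^\infty(\R^2)$ and $t>0$,
\[
 g_t*|f|^2=\sum_{n\ge0}\frac{t^n}{n!}\,\bigl|(\nabla^ng_t)*f\bigr|^2 .
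\]
\end{lemma}

\begin{remark}
This is Parseval's identity for Hermite polynomials; see \cite{HK,Ledoux} for
related expansions. Appendix~\ref{app:hermite} contains a proof.
\end{remark}

Let $\Phi\in C_c^\infty(\R^{2\ell})$ be antisymmetric, $\ell\ge1$. For $t>0$ and
$z\in\R^2$ define the annihilation operators $a_n=a_n(t,z)$ by
\[
 (a_n\Phi)(x_2,\ldots,x_\ell)
 =\Bigl(\frac{\ell\,t^n}{n!}\Bigr)^{1/2}
   \int_{\R^2}(\nabla^ng_t)(z-x_1)\,\Phi(x_1,\ldots,x_\ell)\dd x_1 .
\]
Each entry of the array $a_n\Phi$ is a smooth, compactly supported, antisymmetric
function of $\ell-1$ particles (a number if $\ell=1$). We let $a_m$ act on such
arrays entry by entry. Lemma~\ref{lem:hermite} says that, pointwise in
$x_2,\ldots,x_\ell$,
\begin{equation}\label{eq:parseval}
 \sum_{n\ge0}|a_n\Phi|^2=\ell\int_{\R^2}g_t(z-x_1)\,|\Phi|^2\dd x_1 .
\end{equation}

Now let $\Psi\in C_c^\infty(\R^{2N})$ be antisymmetric. For $n,m\ge0$ define the
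energy of the mode $(n,m)$ by
\[
 E_{n,m}=\frac\pi2\int_0^\infty\!\!\int_{\R^2}\|a_ma_n\Psi\|^2\dd z\,\frac{dt}{t}.
\]
Two applications of \eqref{eq:parseval} give
\[
 \sum_{n,m\ge0}\|a_ma_n\Psi\|^2
 =N(N-1)\int g_t(z-x_1)\,g_t(z-x_2)\,|\Psi|^2\dd X .
\]
Since $|\Psi|^2$ is symmetric, \eqref{eq:fdl} and Tonelli's theorem yield
\begin{equation}\label{eq:expansion}
 \int V|\Psi|^2\dd X
 =\frac{N(N-1)}2\int\frac{|\Psi|^2}{|x_1-x_2|^2}\dd X
 =\sum_{n,m\ge0}E_{n,m}.
\end{equation}
Written out with $Y=(x_3,\ldots,x_N)$, the modes are
\begin{equation}\label{eq:explicit}
 \begin{aligned}
 a_ma_n\Psi&=\Bigl(\frac{N(N-1)\,t^{n+m}}{n!\,m!}\Bigr)^{1/2}F_{n,m},\\
 F_{n,m}(t,z,Y)&=\iint(\nabla^ng_t)(z-x_1)\otimes(\nabla^mg_t)(z-x_2)\,
                  \Psi(x_1,x_2,Y)\dd x_1\dd x_2 .
 \end{aligned}
\end{equation}
Interchanging $x_1$ and $x_2$ shows that $|F_{n,m}|=|F_{m,n}|$ and
$F_{0,0}=-F_{0,0}$. Hence
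\begin{equation}\label{eq:symmetry}
 E_{n,m}=E_{m,n},\qquad E_{0,0}=0 .
\end{equation}

\begin{proposition}\label{prop:sum}
For $N\ge2$ and antisymmetric $\Psi\in C_c^\infty(\R^{2N})$,
\[
 \sum_{n,m\ge0}E_{n,m}\le\left(\frac{\log N}{4}+\frac{25}{8}\right)T[\Psi].
\]
\end{proposition}

We prove this in Section~\ref{sec:modes}, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Psi\in C_c^\infty(\R^{2N})$, inequality \eqref{eq:main} is
Proposition~\ref{prop:sum} combined with \eqref{eq:expansion}.
Antisymmetrization does not increase $T$, so any antisymmetric
$\Psi\in\dot H^1(\R^{2N})$ is a limit of antisymmetric functions in
$C_c^\infty(\R^{2N})$. By the Sobolev inequality in dimension $2N\ge4$, a
subsequence converges almost everywhere, and Fatou's lemma gives \eqref{eq:main}
for $\Psi$.

Thus $1/\kappa_N^{(2)}\le\frac14\log N+\frac{25}8$, which with \eqref{eq:known}
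already gives \eqref{eq:limit}. The matching bound
$1/\kappa_N^{(2)}\ge\frac14\log N-C$ is proved in Appendix~\ref{app:trial}.
\end{proof}

\section{Low and High Mode Regimes}\label{sec:modes}

In this section $\Psi$ is as in Proposition~\ref{prop:sum} and $T=T[\Psi]$. We
call the mode $(n,m)$ \emph{low} if $\max(n,m)\le1$ and \emph{high} otherwise.
The first lemma bounds a mode by two higher ones, and the second bounds the high
modes by the kinetic energy.

\begin{lemma}[Low modes]\label{lem:low}
If $n+m\ge1$, then
\[
 E_{n,m}\le\frac{4}{(n+m)^2}
 \Bigl((n+2)(n+1)E_{n+2,m}+(m+2)(m+1)E_{n,m+2}\Bigr).
\]
\end{lemma}

\begin{lemma}[High modes]\label{lem:high}
If $n\ge2$, then
\begin{equation}\label{eq:high}
 \sup_{m\ge0}E_{n,m}\le\frac{T}{8n(n-1)},
 \qquad
 \sum_{m\ge0}E_{n,m}\le\frac{(N-1)\,T}{4n(n-1)} .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
We sort the modes by $k=\max(n,m)$ and use \eqref{eq:symmetry} throughout.

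By the first bound in \eqref{eq:high}, each of the two summands in the
parentheses of Lemma~\ref{lem:low} is at most $T/8$. So $E_{n,m}\le T/(n+m)^2$
for $n+m\ge1$, and the modes with $k\le1$ contribute
\[
 E_{1,0}+E_{0,1}+E_{1,1}\le\frac94\,T .
\]
There are $2k+1$ modes with a given $k$. By the first bound in \eqref{eq:high},
those with $2\le k\le N$ contribute at most
\[
 \sum_{k=2}^N\frac{2k+1}{8k(k-1)}\,T
 =\sum_{k=2}^N\left(\frac1{4k}+\frac{3}{8k(k-1)}\right)T
 \le\left(\frac{\log N}4+\frac38\right)T .
\]
By the second bound in \eqref{eq:high}, the modes with $k>N$ contribute at most
\[
 2\sum_{n>N}\sum_{m\ge0}E_{n,m}\le\frac{N-1}{2N}\,T\le\frac12\,T .
\]
Since $\frac94+\frac38+\frac12=\frac{25}8$, the proposition follows.
\end{proof}

\subsection{Low modes}
Here we integrate by parts in $t$ and use the heat equation.

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Put $D=n+m\ge1$, fix $z$ and $Y$, and consider $F(t)=F_{n,m}(t,z,Y)$. Moving the
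derivatives in \eqref{eq:explicit} onto $\Psi$ shows that $F$ is bounded. Since
$\sup|\nabla^ng_t|=C_nt^{-1-n/2}$, we also have $|F(t)|\le Ct^{-2-D/2}$. Hence
$t^{D-1}|F|^2$ is integrable on $(0,\infty)$, and $t^D|F|^2$ tends to zero at
both ends. Integration by parts and the Cauchy--Schwarz inequality give
\[
 D\int_0^\infty t^{D-1}|F|^2\dd t
 =-\int_0^\infty t^{D}\,\partial_t|F|^2\dd t
 \le2\Bigl(\int_0^\infty t^{D-1}|F|^2\dd t\Bigr)^{\frac12}
     \Bigl(\int_0^\infty t^{D+1}|\partial_tF|^2\dd t\Bigr)^{\frac12}.
\]
Index the entries of $F_{n,m}$ by words $\alpha\in\{1,2\}^n$ and
$\beta\in\{1,2\}^m$. Since $\partial_tg_t=\frac12(\partial_1^2+\partial_2^2)g_t$,
\[
 \partial_tF_{n,m}^{\alpha,\beta}
 =\tfrac12\Bigl(F_{n+2,m}^{\alpha11,\beta}+F_{n+2,m}^{\alpha22,\beta}
               +F_{n,m+2}^{\alpha,\beta11}+F_{n,m+2}^{\alpha,\beta22}\Bigr).
\]
By Cauchy--Schwarz, the squared modulus of the right side is at most the sum of
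the squared moduli of the four entries. Summing over $\alpha$ and $\beta$ gives
$|\partial_tF|^2\le|F_{n+2,m}|^2+|F_{n,m+2}|^2$. Therefore
\[
 \int_0^\infty t^{D-1}|F_{n,m}|^2\dd t
 \le\frac4{D^2}\int_0^\infty t^{D+1}\bigl(|F_{n+2,m}|^2+|F_{n,m+2}|^2\bigr)\dd t .
\]
Multiply by $\pi N(N-1)/(2\,n!\,m!)$ and integrate over $z$ and $Y$. By
\eqref{eq:explicit}, the result is the claimed inequality.
\end{proof}

\subsection{High modes}
Here we estimate $a_m$ by its operator norm and $a_n$ by the kinetic energy.

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Let $\Phi\in C_c^\infty(\R^{2\ell})$ be antisymmetric. The Pauli principle states
that, for real $f\in L^2(\R^2)$,
\begin{equation}\label{eq:pauli}
 \ell\,\Bigl\|\int_{\R^2}f(x_1)\,\Phi(x_1,\cdot)\dd x_1\Bigr\|^2
 \le\|f\|^2\,\|\Phi\|^2 .
\end{equation}
To recall the proof, assume $\|f\|=1$ and let $P_i$ be the orthogonal projection
onto $f$ in the variable $x_i$. For $i\ne j$, the function $P_iP_j\Phi$ is both
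symmetric and antisymmetric in $x_i,x_j$, so it vanishes. Thus the functions
$P_i\Phi$ are mutually orthogonal. The left side of \eqref{eq:pauli} equals
$S=\sum_i\|P_i\Phi\|^2$, and
$S=\langle\Phi,\sum_iP_i\Phi\rangle\le\|\Phi\|\,S^{1/2}$, as required.

Apply \eqref{eq:pauli} to each entry of $(\nabla^mg_t)(z-\cdot)$ and sum. Since
\[
 \frac{t^m}{m!}\|\nabla^mg_t\|^2
 =\int_{\R^2}\frac{(t|\xi|^2)^m}{m!}\,e^{-t|\xi|^2}\frac{d\xi}{(2\pi)^2}
 =\frac1{4\pi t}
\]
for every $m\ge0$, we obtain the first of the bounds
\begin{equation}\label{eq:norms}
 \|a_m\Phi\|^2\le\frac{1}{4\pi t}\,\|\Phi\|^2,
 \qquad
 \sum_{m\ge0}\|a_m\Phi\|^2\le\frac{\ell}{2\pi t}\,\|\Phi\|^2 .
\end{equation}
The second follows from \eqref{eq:parseval} and $g_t\le1/(2\pi t)$.

Next let $n\ge2$. Plancherel's theorem and
$\int_0^\infty s^{n-2}e^{-s}\dd s=(n-2)!$ give
\begin{equation}\label{eq:kinetic}
 \begin{aligned}
 \int_0^\infty\!\!\int_{\R^2}\|a_n\Psi\|^2\dd z\,\frac{dt}{t^2}
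 &=N\int_{\R^{2N}}|\widehat\Psi(\xi)|^2
     \int_0^\infty\frac{(t|\xi_1|^2)^n}{n!}\,e^{-t|\xi_1|^2}\frac{dt}{t^2}\dd\xi\\
 &=\frac{N\|\nabla_1\Psi\|^2}{n(n-1)}=\frac{T}{n(n-1)} .
 \end{aligned}
\end{equation}
Now apply \eqref{eq:norms} with $\ell=N-1$ to each entry of $a_n\Psi$, and
integrate with respect to $\frac\pi2\,dz\,dt/t$. By \eqref{eq:kinetic}, this
gives the two bounds in \eqref{eq:high}.
\end{proof}

\appendix

\section{Proof of the Hermite expansion}\label{app:hermite}

\begin{proof}[Proof of Lemma~\ref{lem:hermite}]
Write $f(x)=\int e^{ip\cdot x}\varphi(p)\dd p$ with a Schwartz function
$\varphi$. Then
\[
 (g_t*|f|^2)(z)=\iint e^{-t|p-q|^2/2}\,e^{i(p-q)\cdot z}\,
                 \varphi(p)\,\overline{\varphi(q)}\dd p\dd q .
\]
Insert
\[
 e^{-t|p-q|^2/2}
 =e^{-t|p|^2/2}\,e^{-t|q|^2/2}\sum_{n\ge0}\frac{t^n}{n!}\,(p\cdot q)^n .
\]
The absolute values of these terms sum to at most $e^{-t(|p|-|q|)^2/2}\le1$, so
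we may integrate term by term. Since
$(p\cdot q)^n=\sum_\alpha p_{\alpha_1}\cdots p_{\alpha_n}\,
q_{\alpha_1}\cdots q_{\alpha_n}$, the $n$th term is
\[
 \frac{t^n}{n!}\sum_{\alpha\in\{1,2\}^n}
 \Bigl|\int p_{\alpha_1}\cdots p_{\alpha_n}\,e^{-t|p|^2/2}\,e^{ip\cdot z}\,
       \varphi(p)\dd p\Bigr|^2
 =\frac{t^n}{n!}\,\bigl|((\nabla^ng_t)*f)(z)\bigr|^2 . \qedhere
\]
\end{proof}

\section{A trial state on a square}\label{app:trial}

This appendix is not used for \eqref{eq:main}. As in \cite{FHOLS,Visconti}, the
trial state is a free Fermi gas.

\begin{proof}[Proof that $1/\kappa_N^{(2)}\ge\frac14\log N-C$]
Let $\Psi$ be the normalized Slater determinant of the first $N$ Dirichlet
eigenfunctions of $Q=[0,1]^2$, extended by zero. It belongs to $H^1(\R^{2N})$.
The eigenvalues are $\pi^2|k|^2$ with $k\in\{1,2,\ldots\}^2$. For $R>\sqrt2$, the
unit cells $k-[0,1)^2$ with $|k|\le R$ cover the open quarter-disc of radius
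$R-\sqrt2$. The $j$th eigenvalue is therefore at most
$(2\sqrt{\pi j}+\pi\sqrt2)^2$, and, with a universal constant $c$,
\begin{equation}\label{eq:trial-kinetic}
 T[\Psi]\le2\pi N^2\bigl(1+cN^{-1/2}\bigr).
\end{equation}

Let $X\in Q^N$ consist of distinct points and put $\rho_t(z)=\sum_ig_t(z-x_i)$.
For $0<t\le1$ let $\delta=2t^{1/4}$. The mass of $g_t$ outside the disc of radius
$\delta/2$ is $e^{-1/(2\sqrt t)}\le2\sqrt t\le\delta$. So $\rho_t$ has mass at
least $N(1-\delta)$ in the square of side $1+\delta$ concentric with $Q$. By
Cauchy--Schwarz,
\[
 \|\rho_t\|^2\ge N^2\,\frac{(1-\delta)_+^2}{(1+\delta)^2}
 \ge N^2(1-4\delta)=N^2\bigl(1-8t^{1/4}\bigr).
\]
Sum \eqref{eq:fdl} over all pairs and keep only $1/N\le t\le1$. As
$\|g_t\|^2=1/(4\pi t)$,
\[
 V(X)\ge\frac\pi2\int_{1/N}^1\Bigl(\|\rho_t\|^2-\frac{N}{4\pi t}\Bigr)\frac{dt}{t}
 \ge\frac\pi2\,N^2(\log N-33).
\]
Since $\Psi$ is supported in $Q^N$, this and \eqref{eq:trial-kinetic} give
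\[
 \frac1{\kappa_N^{(2)}}\ge\frac{(\log N-33)_+}{4(1+cN^{-1/2})}
 \ge\frac{\log N}{4}-C
\]
with a universal constant $C$.
\end{proof}

\subsection*{Use of AI}
The argument and the text of this note were produced by an AI system.

\end{document}
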